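# A short proof of marked length rigidity for one-dimensional geodesic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constantine and Lafont proved that the marked length spectrum of a compact one-dimensional geodesic space determines the union of its geodesic loops up to isometry. We give a short proof. The homotopy classes of paths form a tree in which some distances are infinite. The length spectrum determines the distances between axes in this tree, and a point of an axis is determined by its distances to the other axes. An argument of Higman then shows that the resulting isometry induces the given isomorphism on the whole fundamental group, including the non-rectifiable classes.

## 1. Introduction

Let $X$ be a compact geodesic metric space of covering dimension one. For $g\in\pi_1(X)$, let $\ell(g)\in[0,\infty]$ be the infimum of the lengths of loops freely homotopic to $g$. The function $\ell$ is the *marked length spectrum*. A *geodesic loop* is a rectifiable loop of least length in its free homotopy class. The set $\operatorname{Conv}(X)$ is the union of the non-constant geodesic loops, with the metric of $X$.

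**Theorem** (Constantine–Lafont [CL]). *Let $X_1,X_2$ be compact, non-contractible geodesic spaces of dimension one, and put $Y_i=\operatorname{Conv}(X_i)$.*

*(a) $Y_i$ is convex and is a strong deformation retract of $X_i$. In particular, inclusion induces an isomorphism $\pi_1(Y_i)\cong\pi_1(X_i)$.*

*(b) If $\phi:\pi_1(X_1)\to\pi_1(X_2)$ is an isomorphism with $\ell_2\circ\phi=\ell_1$, then there is an isometry $\Phi$ of $Y_1$ onto $Y_2$ that induces $\phi$, up to change of basepoints.*

### Previous work

For semilocally simply connected spaces, (b) follows from the rigidity theorem for actions on $\mathbb R$-trees of Culler–Morgan [CM] and Alperin–Bass [AB], applied to universal covers. Spaces such as the Hawaiian earring and the Menger curve have no universal cover.

The only proof of the general case that I know is in [CL], which repairs a 2003 preprint of Lafont. It develops a structure theory for $\operatorname{Conv}(X)$ and its branch points, and encodes paths between branch points by pairs of loops. A case analysis shows that the transport of these paths to $X_2$ is well defined and preserves incidence. The resulting isometry of branch points is then extended to their closure, and finally over the complementary arcs.

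### What is new

The contribution of this paper is a proof that needs none of those steps.

1. The classical formula for the length of a product remains true when lengths may be infinite (Lemma 2). It follows at once that $\phi$ matches the subgroups of rectifiable classes, after a change of basepoint. This makes tree methods available without a universal cover.
2. One formula (Lemma 4) defines the isometry at all points simultaneously. Branch points play no role.
3. We prove that $\Phi$ induces $\phi$ on non-rectifiable classes too (Section 5). The arXiv version of [CL] appeals here to the naturality of a construction that involves only rectifiable loops.

Several ingredients are known. The set $\widetilde X$ below underlies the generalized universal cover of Fischer–Zastrow [FZ], and its subset $T$ is the covering $\mathbb R$-tree of Berestovskii–Plaut [BP]. For $\mathbb R$-trees, Lemmas 1 and 2 and the use of bridges between axes are classical [CM, AB, P]. The infinite concatenation in Lemma 7 adapts an idea credited to Cannon in [CL]. Lemma 8 is a known consequence of Higman's argument [H]. We prove everything that we use from these sources.

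### Background facts

Homotopies of paths fix endpoints. A path is *reduced* if it is constant, or if none of its restrictions to a nondegenerate interval is a null-homotopic loop. We quote two classical facts about a compact, path-connected, one-dimensional metric space $X$.

**(A)** *Every path is homotopic to a reduced path, unique up to reparametrization. The reduced path is obtained by collapsing null-homotopic subloops, so it is no longer than the original.* See [CF, Lemma 3.1 and Theorem 3.1] or [CC, Theorem 3.9], and [BP, §2] for the form with paths and lengths. This is also the starting point of [CL].

**(B)** *$\pi_1(X)$ embeds in an inverse limit of free groups. Hence any two distinct elements are distinguished by a homomorphism to a free group.* See [EK] or [CC]. We use this only in the last paragraph of the proof.

## 2. The tree of paths

Let $X$ be as in the Theorem, with basepoint $x_0$, and put $G=\pi_1(X,x_0)$. Paths are concatenated from left to right, and a bar denotes reversal.

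Let $\widetilde X$ be the set of homotopy classes of paths starting at $x_0$. Let $o$ be the constant class and $\pi:\widetilde X\to X$ the endpoint map. The group $G$ acts freely on $\widetilde X$ by concatenation, and its orbits are the fibres of $\pi$. Changing the basepoint along $u\in\widetilde X$ amounts to replacing $o$ by $u$.

### Segments

A path $\alpha$ starting at $\pi(u)$ has the *lift* $t\mapsto u\cdot\alpha|_{[0,t]}$. A non-constant path is reduced exactly when its lift is injective.

For $u,v\in\widetilde X$, take the reduced path in the class $\bar uv$. Its lift at $u$ is the *segment* $[u,v]$, and we write $d(u,v)\in[0,\infty]$ for the length of the path. By (A), $d(u,v)$ is the least length of a path in the class $\bar uv$. So $d$ is a $G$-invariant metric that may take the value $\infty$. Subpaths of reduced paths are reduced, so closed subintervals of segments are segments, and $d$ is additive along segments.

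Any three points $u,v,w$ have a *centre* $c$:
$$[u,v]\cap[u,w]=[u,c],\qquad [v,w]=[v,c]\cup[c,w].\tag{1}$$
To see this, let $\alpha,\beta$ be the reduced paths underlying $[u,v]$ and $[u,w]$, which we may assume non-constant. If $z$ lies in both segments, so does $[u,z]$. Thus the intersection corresponds to initial parameter intervals $I,J$, with $\alpha|_I=\beta\circ\theta$ for an increasing bijection $\theta:I\to J$. By continuity this identity extends to the closures of $I$ and $J$, so the intersection has a last point $c$. The route from $v$ back to $c$ and on to $w$ visits no point twice, so it is $[v,w]$.

Induction using (1) gives the following rule.

> **No backtracking.** If consecutive members of a chain of nondegenerate segments $[u_0,u_1],\dots,[u_{n-1},u_n]$ meet only at their common endpoint, then their concatenation is $[u_0,u_n]$.

A *subtree* is a nonempty set that contains the segment between any two of its points. Call a subtree *closed* if every segment starting in it has a last point in it. If $A,B$ are disjoint closed subtrees, trimming a segment from $A$ to $B$ gives a segment $[a,b]$ that meets $A$ only at $a$ and $B$ only at $b$. This is their *bridge*. By the no-backtracking rule, every segment from $A$ to $B$ contains the bridge, so $d(A,B)=d(a,b)>0$.

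### Axes

The loops freely homotopic to $g$ are those in the classes $\bar vgv$ with $v\in\widetilde X$. Hence
$$\ell(g)=\inf_{v\in\widetilde X}d(v,gv).\tag{2}$$

**Lemma 1.** *Let $g\ne1$.*

*(i) If $u\in[g^{-1}u,gu]$, then $\ell(g)=d(u,gu)$, whether or not this is finite.*

*(ii) If $\ell(g)<\infty$, then the axis $A_g=\{v:d(v,gv)=\ell(g)\}$ is a closed subtree isometric to $\mathbb R$, which $g$ translates by $\ell(g)>0$. For all $v\in\widetilde X$,*
$$d(v,gv)=\ell(g)+2d(v,A_g).\tag{3}$$

*Proof.* (i) The segments $g^n[u,gu]$, $n\in\mathbb Z$, join without backtracking to form a $g$-invariant subtree $A$. By uniform continuity, a path cannot run through a fixed non-constant loop infinitely many times. So any segment meets $A$ only inside some $[g^{-n}u,g^nu]$, and (1) shows that $A$ is closed.

For $p\in[u,gu]$ we have $d(p,gp)=d(p,gu)+d(gu,gp)=d(u,gu)$. By invariance, $d(p,gp)=d(u,gu)$ for all $p\in A$. If $v\notin A$ has bridge $[v,p]$ to $A$, then the chain $[v,p],[p,gp],[gp,gv]$ does not backtrack. Therefore
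$$d(v,gv)=d(u,gu)+2d(v,A)\quad\text{for all }v,$$
and (2) gives (i).

(ii) It suffices to find $u$ as in (i), since the last formula then gives $A_g=A$. Choose $v$ with $d(v,gv)<\infty$. Let $u$ be the midpoint of $[v,gv]$, and let $c$ be the centre of $v,g^{-1}v,gv$.

If $d(v,c)\ge d(v,u)$, then the midpoints $g^{-1}u$ and $u$ of $[v,g^{-1}v]$ and $[v,gv]$ coincide, contrary to freeness. So $d(gv,gc)=d(v,c)<d(v,u)$, and $u$ lies strictly between $c$ and $gc$ on $[v,gv]$. Also $c\in[g^{-1}u,u]$, and hence $gc\in[u,gu]$. Thus $[g^{-1}u,u]$ and $[u,gu]$ meet only at $u$, as required. ∎

Note that $kA_g=A_{kgk^{-1}}$ for $k\in G$.

**Lemma 2.** *Let $g,h\ne1$ with $\ell(g),\ell(h)<\infty$. Then, in $[0,\infty]$,*
$$2d(A_g,A_h)=\max\{0,\ \ell(gh)-\ell(g)-\ell(h)\}.$$
*If $0<d(A_g,A_h)<\infty$, then $gh\neq 1$ and the bridge between these axes lies in $A_{gh}$.*

*Proof.* If the axes share a point $v$, then $\ell(gh)\le d(v,gv)+d(gv,ghv)=\ell(g)+\ell(h)$.

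Otherwise let $[b,a]$ be the bridge from $A_h$ to $A_g$, and consider the chain
$$[b,a],\quad[a,ga],\quad[ga,gb],\quad[gb,ghb],\quad[ghb,gha].$$
Its first, third and fifth members are the bridges between consecutive lines in the list $A_h,\ A_g,\ gA_h,\ ghA_g$. The second lies in $A_g$ and the fourth in $gA_h$. So the chain does not backtrack.

The first four members therefore form $[b,ghb]$, and $gh\ne1$. The translate of this segment by $gh$ begins with the fifth member. Hence Lemma 1(i) applies to $gh$ at $b$, and
$$\ell(gh)=d(b,ghb)=\ell(g)+\ell(h)+2d(a,b).$$
If this is finite, then $[b,a]\subset[b,ghb]\subset A_{gh}$. ∎

### The rectifiable part

Put
$$T=\{v\in\widetilde X:d(o,v)<\infty\},\qquad R=\{g\in G:go\in T\}.$$
By (1), $T$ is an $\mathbb R$-tree. The subgroup $R$ consists of the classes of rectifiable loops at $x_0$. It acts on $T$, and its orbits are the fibres of the surjection $\pi:T\to X$. For $g\ne1$, formulas (2) and (3) give
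$$g\in R\iff \ell(g)<\infty\ \text{ and }\ A_g\subset T.\tag{4}$$
The map $\pi$ does not increase distances, and shortest paths in $X$ lift. Hence
$$d_X(\pi u,\pi v)=\min_{g\in R}d(u,gv)\qquad(u,v\in T).\tag{5}$$

Let $M\subset T$ be the union of the axes $A_g$ with $g\in R\setminus\{1\}$.

**Lemma 3.** *$M$ is a nonempty $R$-invariant subtree, and $M=T\cap\pi^{-1}(\operatorname{Conv}(X))$.*

*Proof.* If $R$ were trivial, (5) would make $X$ an $\mathbb R$-tree, which is contractible. So $M\ne\emptyset$. The set $M$ is $R$-invariant. By Lemma 2 it contains the bridge between any two of its disjoint axes, so it is a subtree.

For $u\in T$, the classes of rectifiable loops at $\pi(u)$ are the classes $\bar ugu$ with $g\in R$. The least length in such a class is $d(u,gu)$. So the class contains a non-constant geodesic loop exactly when $d(u,gu)=\ell(g)>0$, that is, when $g\ne1$ and $u\in A_g$. ∎

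## 3. The isometry

Fix $p\in T$. By (1), the condition $p\notin[v,w]$ is an equivalence relation on $T\setminus\{p\}$. Every subtree missing $p$ lies in one class. We say that $p$ *separates* subtrees $A,B\subset T\setminus\{p\}$ if they lie in different classes. In that case $d(A,B)=d(A,p)+d(p,B)$.

**Lemma 4.** *If $p$ separates $A$ and $B$, then every subtree $C\subset T$ satisfies*
$$d(p,C)=\max\{0,\ d(A,C)-d(A,p),\ d(B,C)-d(B,p)\}.$$

*Proof.* The triangle inequality gives $\ge$, and equality follows if $p\in C$. If $p\notin C$, then $p$ separates $C$ from at least one of $A$ and $B$, and the corresponding term equals $d(p,C)$. ∎

**Lemma 5.** *Either all axes in $T$ coincide, or every point of $M$ separates two of them.*

*Proof.* Let $p\in A_a$ and suppose $A_b\ne A_a$, where $a,b\in R\setminus\{1\}$.

We claim that $A_a\cap A_b$ is bounded. Otherwise it contains a ray. Far out on this ray, $ab$ and $ba$ act by the same translation, so $ab=ba$ by freeness. Then $A_b$ is $a$-invariant and contains a ray of $A_a$. This forces $A_b=A_a$, a contradiction.

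Take $q\in A_b$, and let $q'$ be the nearest point of $A_a$. For large $n$, the claim shows that $p$ lies on neither $a^{-n}A_b$ nor $a^nA_b$, while
$$p\in[a^{-n}q',a^nq']\subset[a^{-n}q,a^nq].$$
So $p$ separates these two axes. ∎

Now let $X_1,X_2,\phi$ be as in part (b) of the Theorem. Subscripts indicate the space. For $g\ne1$ with $\ell_1(g)<\infty$, write $A'_g=A_{\phi(g)}\subset\widetilde X_2$. Lemma 2 gives
$$d(A'_g,A'_h)=d(A_g,A_h).\tag{6}$$

**Proposition 6.** *After a change of basepoint in $X_2$, we have $\phi(R_1)=R_2$, and there is an isometry $\Psi$ of $M_1$ onto $M_2$ with $\Psi(gp)=\phi(g)\Psi(p)$ for all $g\in R_1$ and $p\in M_1$.*

*Proof.* Fix $a\in R_1\setminus\{1\}$, and move the basepoint of $X_2$ so that $o_2\in A'_a$. By (4), an element $g\ne1$ lies in $R_1$ exactly when $\ell_1(g)$ and $d(A_g,A_a)$ are finite. Likewise, $\phi(g)\in R_2$ exactly when $\ell_2(\phi(g))$ and $d(A'_g,A'_a)$ are finite. So (6) gives $\phi(R_1)=R_2$.

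The second alternative of Lemma 5 holds exactly when two axes in $T$ are at positive distance. By (6), the same alternative holds for both spaces.

*Case 1: each $M_i$ is a single axis.* Identify both lines with $\mathbb R$ so that $a$ and $\phi(a)$ translate by $+\ell_1(a)$. Suppose $g\in R_1$ translates by $s$ and $\phi(g)$ translates by $t$. Comparing the lengths of $g$ and $ga$ with those of their images gives $|s|=|t|$ and $|s+\ell_1(a)|=|t+\ell_1(a)|$. So $s=t$, and we take $\Psi$ to be the identity of $\mathbb R$.

*Case 2: every point of $M_i$ separates two axes.* Define the *profile* of $p\in M_1$ to be the function $g\mapsto d(p,A_g)$ on $R_1\setminus\{1\}$. Define the profile of $p'\in M_2$ to be $g\mapsto d(p',A'_g)$. The triangle inequality and Lemma 4 with $C=\{q\}$ give
$$d(p,q)=\sup_g\,|d(p,A_g)-d(q,A_g)|\qquad(p,q\in M_1),\tag{7}$$
and similarly in $M_2$. In particular, a point is determined by its profile.

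Let $p\in M_1$ separate $A_g$ and $A_h$. By (6), the bridge from $A'_g$ to $A'_h$ has length $d(A_g,p)+d(p,A_h)$. It therefore has an interior point $p'$ with
$$d(p',A'_g)=d(p,A_g),\qquad d(p',A'_h)=d(p,A_h).$$
This point lies in $M_2$ and separates $A'_g$ from $A'_h$. For any $k\in R_1\setminus\{1\}$, apply Lemma 4 to $p$ with $C=A_k$, and to $p'$ with $C=A'_k$. By (6) the right-hand sides agree. So $p$ and $p'$ have the same profile.

By symmetry, $M_1$ and $M_2$ have the same set of profiles. Matching profiles defines a bijection $\Psi$, which is an isometry by (7). It is equivariant because
$$d(kp,A_g)=d(p,A_{k^{-1}gk})=d(\Psi p,A'_{k^{-1}gk})=d(\phi(k)\Psi p,A'_g).\qquad∎$$

By Lemma 3 and (5), the formula
$$\Phi(\pi p)=\pi(\Psi p)\qquad(p\in M_1)$$
defines an isometry of $Y_1$ onto $Y_2$. It remains to prove (a) and to show that $\Phi$ induces $\phi$.

## 4. The deformation retraction

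We return to a single space $X$ and put $Y=\operatorname{Conv}(X)$.

**Lemma 7.** *If $u\in T\setminus M$, then $d(u,M)>0$.*

*Proof.* *Step 1: the orbit $Ru$ is discrete.* Lift a shortest path from $\pi(u)$ to some point of $Y$. This gives a segment $S=[u,m]$ with $m\in M$. Since $\pi$ is injective on $S$ and the action is free, the translates $hS$, $h\in R$, are pairwise disjoint.

Let $\varepsilon(h)$ be the length of $hS\cap[hu,m]$. The centre of $hu,hm,m$ lies in $[m,hm]\subset M$, whereas $hu\notin M$. Hence $0<\varepsilon(h)\le d(u,m)$. Moreover,
$$d(hu,ku)\ge\min\{\varepsilon(h),\varepsilon(k)\}\qquad(h\ne k),\tag{8}$$
since otherwise the centre of $hu,ku,m$ would lie in both $hS$ and $kS$.

Suppose that $\inf_{g\in R\setminus\{1\}}d(u,gu)=0$. Starting with $h_0=1$, choose $h_{n+1}\ne h_n$ in $R$ with
$$d(h_nu,h_{n+1}u)<2^{-n-1}\min_{j\le n}\varepsilon(h_j).$$
The segments $[h_nu,h_{n+1}u]$ project to loops at $\pi(u)$ with summable lengths. Their infinite concatenation is a rectifiable loop, whose lift at $u$ ends at $hu$ for some $h\in R$. The tails of this loop show that $d(h_nu,hu)<2^{-n}\varepsilon(h_n)$. By (8), $h_n=h$ for all large $n$. This contradicts $h_{n+1}\neq h_n$.

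*Step 2: a compact ball.* Choose $r>0$ with $d(u,gu)\ge4r$ for all $g\in R\setminus\{1\}$. By (5), $\pi$ maps the closed $r$-ball about $u$ isometrically onto the closed $r$-ball about $\pi(u)$. So the ball about $u$ is compact.

Suppose that $d(u,M)=0$. Then there are axes at distances $\delta_n\to0$ from $u$, with $\delta_n<r$. The $n$th axis contains points $v_n,w_n$ at distance $r$ from $u$ with $d(v_n,w_n)=2r-2\delta_n$. Pass to a subsequence with $v_n\to v$ and $w_n\to w$. Then $d(v,w)=2r=d(v,u)+d(u,w)$, so
$$u\in[v,w]\subset[v,v_n]\cup[v_n,w_n]\cup[w_n,w].$$
For large $n$, the first and last of these three segments are too short to contain $u$. Hence $u\in[v_n,w_n]\subset M$, a contradiction. ∎

**Proof of (a).** A shortest path between two points of $Y$ lifts to a segment of $T$ with endpoints in $M$. So $Y$ is convex, by Lemma 3.

By Lemma 7, $M$ is a closed subset of the $\mathbb R$-tree $T$. Thus each $v\in T\setminus M$ has a bridge to $M$. For $t\ge0$, let $H_t:T\to T$ fix $M$ and move every other point $v$ along its bridge through the distance $\min\{t,d(v,M)\}$.

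The map $H_t$ is $R$-equivariant. It is also $1$-Lipschitz: the points $H_tv,H_tw$ either both lie on $[v,w]$, or both lie on one of the two bridges at distance at most $|d(v,M)-d(w,M)|$ from each other. Finally, $H_tv$ is $1$-Lipschitz in $t$.

By (5), the maps $H_t$ descend to a homotopy of $X$ that starts at the identity and fixes $Y$. Since $d(v,M)=d_X(\pi v,Y)$, its image at time $t=\operatorname{diam}X$ is $Y$. ∎

## 5. The isometry induces $\phi$

Let $f$ be a homomorphism defined on $G$. We say that $f$ *kills* a loop $\gamma$ in $X$ if $f(\alpha\gamma\bar\alpha)=1$ for a path $\alpha$ from $x_0$ to $\gamma(0)$. This does not depend on $\alpha$.

**Lemma 8.** *A homomorphism $f$ from $G$ to a free group kills all loops of sufficiently small diameter.*

*Proof.* Otherwise there are loops $\gamma_1,\gamma_2,\dots$ that are not killed and whose diameters tend to $0$. By compactness we may assume that they converge to a point $x$. After conjugating them by shortest paths and changing the basepoint, we may assume that they are all based at $x=x_0$. Put $a_n=f(\gamma_n)\ne1$ and $m_n=|a_n|+2$, where $|\cdot|$ is word length in a free basis.

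There are loops $\omega_n$ at $x$ with
$$\omega_n=\gamma_n\,\omega_{n+1}^{\,m_n}\qquad(n\ge1).$$
To construct them, let $\omega_{k,k}$ be constant, and put $\omega_{n,k}=\gamma_n(\omega_{n+1,k})^{m_n}$ for $n<k$, using $m_n+1$ equal subintervals. For $k'>k$, the uniform distance between $\omega_{n,k}$ and $\omega_{n,k'}$ is at most $\sup_{j\ge k}\operatorname{diam}\gamma_j$. So we can take $\omega_n=\lim_k\omega_{n,k}$.

The elements $b_n=f(\omega_n)$ satisfy $b_n=a_nb_{n+1}^{m_n}$. In a free group, $|b^m|\ge|b|+m-1$ for $b\ne1$ and $m\ge1$. Thus $b_{n+1}\ne1$ implies $|b_n|>|b_{n+1}|$, and then $|b_1|>n$ by downward induction. Therefore $b_n=1$ for all large $n$. This gives $a_n=1$ for large $n$, a contradiction. ∎

**Corollary 9.** *Two homomorphisms from $G$ to a free group that agree on $R$ are equal.*

*Proof.* Choose $\delta>0$ so that both kill all loops of diameter less than $\delta$. Cut a given loop at $x_0$ into finitely many pieces of diameter less than $\delta/2$. Replace each piece by a shortest path with the same endpoints. A piece and its replacement form a loop of diameter less than $\delta$, so neither homomorphism changes its value. The new loop is rectifiable, so the two values agree. ∎

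**Proof of (b).** Let $\Psi$ and $\Phi$ be the isometries of Section 3. Move the basepoints within $T_1$ and $T_2$ so that $o_1\in M_1$ and $o_2=\Psi(o_1)$. By (a), we may regard $\Phi_*$ as a homomorphism $G_1\to G_2$.

For $g\in R_1$, the isometry $\Psi$ carries $[o_1,go_1]\subset M_1$ onto $[o_2,\phi(g)o_2]$. So $\Phi$ carries the reduced loop representing $g$ to the reduced loop representing $\phi(g)$. Hence $\Phi_*=\phi$ on $R_1$.

By Corollary 9, $f\circ\Phi_*=f\circ\phi$ for every homomorphism $f$ from $G_2$ to a free group. By (B), $\Phi_*=\phi$. ∎
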